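\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\def \m {{\mathcal M}}
\def \I {{\mathcal I}}
\def \FZ {{\mathsf{FZ}}}
\def \T {{\mathsf T}}
\def \LL {{\mathsf L}}
\def \ii {{\mathrm i}}
\def \sx {{\mathsf x}}
\def \sy {{\mathsf y}}
\def \Rp {{\mathbf R\pi_{\star}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\baselineskip=17pt

\title[The Verlinde relations]{The Verlinde relations and the Faber--Zagier relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chern character of a Verlinde bundle over $\m_{g,1}$ can be calculated from projective flatness, and also by localization to symmetric products of the universal curve. The difference of the two answers is a tautological relation. In rank $2$, the relations obtained from Thaddeus wall-crossing are shown to be Faber--Zagier relations in every genus, level and codimension. This answers a question of Marian, Oprea and Pandharipande. In arbitrary rank, with Quot schemes in place of stable pairs, the converse is proved as well: the relations attached to any single Verlinde bundle generate the whole Faber--Zagier ideal.
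\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Relations from the Verlinde bundles}
Fix $g\geq 2$, and let $\pi:\mathcal C\to \m_{g,1}$ be the universal curve, with marked point $p$. Write $K=c_1(\omega_\pi)$, and set
$$\psi=p^\star K,\qquad \kappa_a=\pi_\star K^{a+1},\qquad \kappa_0=2g-2,\qquad \lambda=\kappa_1/12 .$$
The tautological ring of $\m_{g,1}$ is a quotient of the free graded ring
$$S=\mathbb C[\psi,\kappa_1,\kappa_2,\ldots].$$
Let $\mathbb V_{r,k}$ be the Verlinde bundle of level $k$ theta functions on the moduli space of bundles of rank $r$ and degree $r(g-1)$. Hitchin's projectively flat connection \cite{Hi} and the slope formula of Marian, Oprea and Pandharipande \cite{MOP} give
\begin{equation}\label{flat}
\ch \mathbb V_{r,k}=v_{r,k}\cdot\exp\left(\frac{r(k^2-1)}{2(k+r)}\,\lambda\right),
\end{equation}
where $v_{r,k}$ is the Verlinde number.

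Wall-crossing provides a second expression for the Chern character, as a sum of integrals over symmetric products of $\mathcal C$. These integrals are evaluated in $S$ by Grothendieck--Riemann--Roch and the standard rules for diagonals, recalled in Section \ref{formal}. We refer to this as \emph{formal} evaluation. Comparison with the flat formula produces tautological relations. For Thaddeus wall-crossing, it is asked in \cite[Section 1]{MOP} whether these are always Faber--Zagier relations. A negative answer would have disproved the Faber--Zagier conjecture for $\m_{g,1}$.

We recall the Faber--Zagier relations. Let
$$A(t)=\sum_{n\geq 0}\frac{(6n)!}{(3n)!(2n)!}\,t^n,\qquad B(t)=\sum_{n\geq 0}\frac{(6n)!}{(3n)!(2n)!}\,\frac{6n+1}{6n-1}\,t^n,$$
$$\Psi=(1+p_3t+p_6t^2+\cdots)\,A(t)+(p_1+p_4t+p_7t^2+\cdots)\,B(t).$$
For power series $f,h$ in one variable with $f(0)\neq 0$, define an element of the completion of $S$ by
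$$\Omega(f,h)=f(0)^{2-2g}\,\exp\Big(-\sum_{a\geq 1}f_a\kappa_a\Big)\,\frac{h(\psi)}{f(\psi)},\qquad \log \frac{f(t)}{f(0)}=\sum_{a\geq1}f_at^a .$$
Expand
$$\Omega(\Psi,A)=\sum_{e,\sigma}R(e,\sigma,0)\,p^\sigma,\qquad \Omega(\Psi,B)=\sum_{e,\sigma}R(e,\sigma,1)\,p^\sigma,$$
where $\sigma$ runs over partitions with no part congruent to $2$ mod $3$, and $R(e,\sigma,a)\in S$ has degree $e$. The ideal $\FZ\subset S$ is generated by those $R(e,\sigma,a)$ for which
\begin{equation}\label{nu}
\nu=g-1+|\sigma|+a-3e\quad\text{is negative and even.}
\end{equation}
This is the one-pointed form of the relations of \cite{PP}, namely the restriction of Pixton's relations \cite{P1} to $\m_{g,1}$. They hold in cohomology \cite{PPZ} and in Chow \cite{J1}. Congruences between series will always be understood degree by degree.

\subsection{Results}
We start in rank $2$. Choose integers
$$k\geq 1,\qquad 0\leq l\leq k,\qquad d>\max(2g-2,\,l),\qquad l\equiv kd \bmod 2,$$
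and let $\chi=d+2-2g$. The Verlinde bundle of level $k$, determinant $\mathcal O(dp)$ and weight $l$ at $p$ is the pushforward to $\m_{g,1}$ of
$$\mathcal V=(\det \Rp E)^{-k}\otimes(\det E_p)^{(k\chi-l)/2}\otimes \operatorname{Sym}^lE_p .$$
The walls for Thaddeus pairs \cite{Th} are the symmetric products $\mathcal C^{(j)}$. Over $\mathcal C^{(j)}$, with universal divisor $D$ and a character $u$ of $\mathbb C^\star$, we have $E=\mathcal O(D)\oplus u\,\mathcal O(dp-D)$. The normal bundle to the wall is
$$N_j=u\,\Rp\mathcal O(dp-D)-u\,\Rp\mathcal O(dp-2D)-u^{-1}\,\Rp\mathcal O(2D-dp).$$
Relatively over $\m_{g,1}$, Thaddeus's formula for the Chern character reads
\begin{equation}\label{thad}
\mathsf{Th}_{d,k,l}=\sum_{j\geq 0}\CT_{u=0}\,I_j(u),\qquad I_j(u)=\int_{\mathcal C^{(j)}}\frac{\ch \mathcal V\cdot \td}{\ch\Lambda_{-1}N_j^\vee}.
\end{equation}
Here $\td$ is the Todd class along the fibers, $\CT$ denotes the constant term of a Laurent expansion, and the integrals are evaluated formally. The sum is finite. Lemma \ref{twoforms} identifies it with the result of applying cohomological wall-crossing to the Riemann--Roch integrand.

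\begin{theorem}\label{pairs}
The Thaddeus relations are Faber--Zagier relations:
$$\mathsf{Th}_{d,k,l}\equiv v\cdot e^{\mu}\mod \FZ,$$
where, with $\theta_j=j\pi/(k+2)$, the rank and the slope are
$$v=\Big(\frac{k+2}{2}\Big)^{g-1}\sum_{j=1}^{k+1}(-1)^{d(j+1)}\frac{\sin (l+1)\theta_j}{\sin^{2g-1}\theta_j},$$
$$\mu=-\Big(2k+\frac{3k}{2(k+2)}\Big)\lambda+\Big(\frac{kd(4g-2-d)}{4}-\frac{l(l+2)}{4(k+2)}\Big)\psi .$$
\end{theorem}

The Hitchin connection is not used in the proof. Thus the exponential form of the Chern character follows from wall-crossing and the Faber--Zagier relations.

\vskip.1in
In arbitrary rank we use Quot schemes. Fix $r,k\geq 1$, and choose
$$N>k+r,\qquad m\geq g,\qquad b=(b_1,\ldots,b_N)\in(\mathbb C^\star)^N\ \text{ with distinct entries.}$$
Consider the relative Quot scheme of subsheaves $E^\vee\subset\mathcal O^{\oplus N}$, where $E$ has rank $r$ and degree $rm$. It carries the theta bundle
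$$\Theta=\big(\det\Rp E(np)\big)^{-1},\qquad n=g-1-m .$$
The fixed loci of the torus $(\mathbb C^\star)^N$ are products of $r$ symmetric products. Virtual localization expresses the Chern character of the pushforward of $\Theta^k$, at the torus element $b$, as
\begin{equation}\label{quot}
\mathsf Q_{N,m}(b)=\sum_{F}\int_F\frac{\ch\Theta^k\cdot\td}{\ch\Lambda_{-1}(N_F^{\mathrm{vir}})^\vee}.
\end{equation}
Again the integrals are evaluated formally. Let $\mathsf V_{r,k}\subset S$ be the ideal generated by the homogeneous components of the differences between \eqref{quot} and the right side of \eqref{flat}, for all $N$, $m$ and $b$.

\begin{theorem}\label{main}
For every genus $g\geq 2$, rank $r\geq 1$ and level $k\geq 1$,
$$\mathsf V_{r,k}=\FZ .$$
\end{theorem}

In other words, the Verlinde--Grassmannian correspondence over $\m_{g,1}$, for one rank and one level, is equivalent to the full set of Faber--Zagier relations. Neither theorem decides whether the Faber--Zagier relations are complete.

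\vskip.1in
{\bf Part I} develops two tools. Integrals over symmetric products are summed into a formal Gaussian integral at one critical point of a potential. When critical points collide, the sum of their contributions acquires poles, and the polar coefficients are Faber--Zagier relations.

{\bf Part II} applies the residue theorem to a curve of critical points. There are three kinds of contributions:
\begin{itemize}
\item[(i)] the ends which give the localization formula;
\item[(ii)] the ends where the potential becomes quadratic, which give the flat formula;
\item[(iii)] the collisions, which give the relations.
\end{itemize}
For the inclusion $\FZ\subset\mathsf V_{r,k}$, we isolate one collision and vary it using the weights $b$.

\vskip.1in
\noindent{\bf Related work.} The wall-crossing approach to the higher Chern classes is due to Faber, Marian and Pandharipande, as reported in \cite{MOP}. We have not seen their preprint, and we take \eqref{thad} as the definition of the relations in question. The Chern character over $\overline\m_{g,n}$ is calculated in \cite{MOPPZ}.

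In degree $0$, Theorem \ref{pairs} is the Verlinde formula as proved in \cite{Th}, with a residue calculation due to Zagier. In degree $0$, the inclusion $\mathsf V_{r,k}\subset\FZ$ is a $K$-theoretic form of Witten's correspondence \cite{W}; see also \cite{MO}, \cite{RZ}. Sums over critical points of dilogarithmic potentials are standard in the physics literature \cite{NS}.

The exponential formula of Section \ref{symm} follows the analysis of stable quotient relations by Pandharipande and Pixton \cite{PP}. The relation of $A$ and $B$ to the Airy integral is explained in \cite{BJP}. The idea of obtaining the relations as poles along the $A_2$ discriminant comes from \cite{PPZ}. Janda \cite{J2} showed that poles along the discriminant of a generically semisimple cohomological field theory give no further relations. Proposition \ref{regular} is an elementary analogue of his theorem for Gaussian integrals. The double ramification relations were compared with Pixton's in \cite{CJ}.

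Pixton \cite{P2} has recently shown that the Faber--Zagier relations are complete on $\m_{25}$, where the tautological ring is not Gorenstein. Completeness on $\m_g$ for $g\leq 40$, and in degrees $e$ with $5e<2g$, is reported in \cite{X}. On the other hand, Pixton's relations on $\overline\m_{g,n}$ are incomplete in cohomology \cite{CKP}, and a counterexample in Chow is given in \cite{O}.

\section*{Part I: Gaussian integrals}

\section{Collisions of critical points}\label{gauss}

\subsection{Notation}
An \emph{integrand} on a complex manifold is an expression
$$\I=e^{-W/z}\,\omega,\qquad \omega=\omega_0+z\,\omega_1+z^2\omega_2+\cdots,$$
where $W$ is a holomorphic function, the $\omega_j$ are holomorphic top forms, and $\omega_0$ is nowhere zero. Let $H\in\mathcal O[[z]]$, and let $c$ be a nondegenerate critical point of $W$. In coordinates, write $\omega=\alpha\,dx$. Let $W^{ij}$ be the inverse of the Hessian $W''$ at $c$, and let $W_{\geq3}$ be the part of order at least $3$ of the Taylor series of $W$ at $c$. The formal Gaussian integral is
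$$\langle H\I\rangle_c=(\det W'')^{-1/2}\ \exp\Big(\frac z2\sum W^{ij}\partial_i\partial_j\Big)\Big(H\alpha\, e^{-W_{\geq 3}/z}\Big)\Big|_{x=c}\in\mathbb C[[z]].$$
We use the standard properties of this stationary phase expansion:
\begin{itemize}
\item[(i)] up to the sign of the square root, it is independent of coordinates;
\item[(ii)] it vanishes on exact forms $z\,d(e^{-W/z}\eta)$, and so is invariant under translations $x\mapsto x+\beta z$;
\item[(iii)] $e^{-W(c)/z}\langle H\I\rangle_c$ may be differentiated in parameters under the integral sign.
\end{itemize}
Set
$$\Omega_c(\I,H)=\Omega\big(\langle\I\rangle_c,\langle H\I\rangle_c\big).$$
This does not depend on the square root. Multiplying $H$ by $z$ multiplies $\Omega_c(\I,H)$ by $\psi$.

\subsection{Folds}\label{folds}
A critical point is a \emph{fold} if the Hessian has corank $1$ and the cubic term is nonzero on its kernel. Suppose that $\I$ and $H$ depend holomorphically on parameters. Near a fold, there are coordinates depending on the parameters in which
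$$W=\frac{\sx^3}{3}-s\,\sx+\frac12\sum\sy_i^2+w,$$
where $s$ and $w$ are functions of the parameters \cite{AGV}. Modulo exact forms,
\begin{equation}\label{reduce}
(\sx^2-s)\,f\sim z\,\partial_{\sx}f,\qquad \sy_i\,f\sim z\,\partial_{\sy_i}f .
\end{equation}
Hence $\omega\sim(P+Q\sx)\,d\sx\,d\sy$, for series $P=\sum P_iz^i$ and $Q=\sum Q_iz^i$ whose coefficients are holomorphic in the parameters. Moreover $P_0\neq0$ at the fold. Put
$$c_{3i}=576^i\,P_i/P_0,\qquad c_{3i+1}=-576^i\,Q_i/P_0 .$$
The form $H\omega$ is reduced in the same way, so it suffices to consider the two cases below.

\begin{lemma}\label{airy}
Suppose $H\omega=\sx^a\,d\sx\,d\sy$ with $a\in\{0,1\}$. For small $s\neq 0$, the degree $e$ part of the sum of $\Omega_c(\I,H)$ over the two critical points equals
$$(-1)^a\,2^g\,576^{-e}\,P_0^{1-2g}\sum_{\sigma:\ \nu\ \mathrm{even}}s^{\nu/2}\,c^\sigma\,R(e,\sigma,a),$$
with $\nu=g-1+|\sigma|+a-3e$.
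\end{lemma}

\proof The critical points are $\sx=\epsilon$, $\sy=0$, where $\epsilon^2=s$. Let $t=z/(576\,\epsilon^3)$. In the variable $\sx-\epsilon$, the quadratic term of $W$ has coefficient $\epsilon$, and the cubic term has coefficient $1/3$. Therefore
$$\big\langle e^{-W/z}d\sx\,d\sy\big\rangle=(2\epsilon)^{-1/2}\sum_{n\geq0}\frac{(6n-1)!!}{(2n)!\,(3z)^{2n}}\Big(\frac{z}{2\epsilon}\Big)^{3n}=(2\epsilon)^{-1/2}A(t).$$
Differentiation in $s$ gives
$$\big\langle \sx\,e^{-W/z}d\sx\,d\sy\big\rangle=\Big(\epsilon+\frac{z}{2\epsilon}\,\partial_\epsilon\Big)\Big((2\epsilon)^{-1/2}A(t)\Big)=-\epsilon\,(2\epsilon)^{-1/2}B(t).$$
The last equality uses that consecutive coefficients of $A$ have ratio $12(6n+1)(6n+5)/(n+1)$. It follows that $\langle\I\rangle=(2\epsilon)^{-1/2}P_0\,\Psi$, where $p_j=c_j\epsilon^j$. So the degree $e$ part of $\Omega_c(\I,H)$ is
$$(2\epsilon)^{g-1}P_0^{1-2g}\,(-\epsilon)^a\,(576\,\epsilon^3)^{-e}\sum_\sigma\epsilon^{|\sigma|}c^\sigma R(e,\sigma,a).$$
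Adding the contributions of $\epsilon$ and $-\epsilon$ proves the Lemma. \qed

\subsection{Arbitrary collisions}

\begin{proposition}\label{regular}
Let $\I$ and $H$ depend holomorphically on a parameter $\beta$ in a polydisc. Suppose that $W_0$ has an isolated critical point $x_0$, and that for generic $\beta$ the critical points of $W_\beta$ near $x_0$ are nondegenerate. Then, modulo $\FZ$, the sum
$$\sum_{c\ \mathrm{near}\ x_0}\Omega_c(\I,H)$$
extends holomorphically to a neighborhood of $\beta=0$.
\end{proposition}

\proof Enlarge the family by adding to $W$ an arbitrary small polynomial of degree at most $3$. The statement for the enlarged family implies the original one by restriction.

The critical locus is now smooth and finite over the parameter space. The terms of orders $2$ and $3$ of $W$ at the critical point define a submersion on it. Thus the critical points which are neither nondegenerate nor folds form an analytic subset of codimension at least $2$, and so does its image $Z$ in the parameter space.

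By \eqref{nu}, the terms of Lemma \ref{airy} with negative powers of $s$ lie in $\FZ$. Hence the sum is holomorphic modulo $\FZ$ outside $Z$. In each degree it takes values in a finite-dimensional space, so it extends across $Z$. \qed

\section{Symmetric products}\label{symm}

\subsection{Formal integrals}\label{formal}
On the fiber power $\mathcal C^n$, regard $p$ as an extra point with label $0$. We have classes $K_i$, with $K_0=\psi$, and diagonals $\Delta_{ij}$. They satisfy
$$\Delta_{ij}K_i=\Delta_{ij}K_j,\qquad \Delta_{ij}\Delta_{ih}=\Delta_{ij}\Delta_{jh},\qquad\text{with the convention }\Delta_{jj}=-K_j.$$
A monomial defines a multigraph on $\{0,\ldots,n\}$, with one edge for each factor $\Delta_{ij}$. By the rules above, its pushforward to $\m_{g,1}$ is a product over the connected components. Suppose a component has $v$ vertices other than $0$, and $\ell$ edges, and carries $j$ factors $K_i$. It contributes
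\begin{equation}\label{rule}
-(-1)^{\ell-v}\kappa_{\ell+j-v}\ \text{ if it misses }0,\qquad (-1)^{\ell-v}\psi^{\ell+j-v}\ \text{ if it contains }0,
\end{equation}
where $\kappa_{-1}=0$. This defines the formal integral, with values in $S$.

For $\mathbf d=(d_1,\ldots,d_r)$, let $\mathcal C^{(\mathbf d)}$ be the fiber product of the $\mathcal C^{(d_i)}$, with universal divisors $D=(D_1,\ldots,D_r)$. To integrate over it, we pull back to $\mathcal C^{|\mathbf d|}$ and divide by $\mathbf d!=\prod d_i!$.

\subsection{Multiplicative classes}
Let $G(x,z)\in\mathcal O[[z]]$ be defined near $x=0\in\mathbb C^r$. We say that the class $\exp\pi_\star G(D,K)$ on $\mathcal C^{(\mathbf d)}$ has \emph{symbol} $\exp(-G(x,z)/z)$. For a function $\varphi$ of one variable, put
$$\T\varphi=\frac{1}{1-e^{z\partial}}\,\varphi=-\frac1z\int\varphi+\frac12\varphi-\frac z{12}\varphi'+\cdots.$$
Let $L$ be a line bundle built from the $D_i$, twisted by a character $e^\alpha$, and write $x=\alpha+c_1(L)$. Grothendieck--Riemann--Roch says that the multiplicative class
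$$\exp\sum_{a\geq 0}\varphi^{(a)}(\alpha)\ch_a\Rp L$$
has symbol $\exp(\T\varphi)(x)$. We need two cases. For $e^\alpha\neq1$, the class $1/\ch\Lambda_{-1}(\Rp L)^\vee$ has symbol
$$\Phi(x)=\exp\T\big(-\log(1-e^{-x})\big)=e^{\Li_2(e^{-x})/z}\,(1-e^{-x})^{-1/2}\,(1+O(z)).$$
The class $\ch(\det\Rp L)^{-1}$ has symbol
$$\LL(x)=\exp\T(-x)=\exp\Big(\frac{x^2}{2z}-\frac x2+\frac z{12}\Big).$$

The section $p$ has normal bundle $-\psi$. Consequently, twisting one of the line bundles by $np$ multiplies a class with symbol $\mathcal S$ by
\begin{equation}\label{twist}
\mathcal S(x-nz)/\mathcal S(x),
\end{equation}
where the corresponding variable is shifted, the divisors $D_i$ are restricted to $p$, and $z=\psi$.

The function $\Phi$ is multivalued. We call two expressions in variables $x_i$ \emph{equivalent} if their ratio is
$$\pm\exp\frac{\text{const}+2\pi\ii\sum n_ix_i}{z},\qquad n_i\in\mathbb Z .$$
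All branches of $\Phi$ are equivalent, and \eqref{twist} is unchanged under equivalence. By a critical point $c$ of a multivalued integrand we mean a critical point of some equivalent integrand. That representative is used to define $\Omega_c$.

For $\varphi=-\log(1-e^{-x})$ we have $\varphi(x)-\varphi(-x)=x+\pi\ii$. Since $(1-e^{-z\partial})^{-1}=1-\T$, we obtain, up to equivalence,
\begin{equation}\label{inversion}
\frac{1}{\Phi(x)\Phi(-x)}=\ii\,\big(e^{x/2}-e^{-x/2}\big)\exp\Big(\frac{x^2/2+\pi\ii\, x}{z}+\frac z{12}\Big).
\end{equation}

\subsection{Summation over the degrees}

\begin{lemma}\label{sum}
Let $G,H\in\mathcal O[[z]]$ be defined near $0\in\mathbb C^r$, and set
$$\I=e^{-G/z}\,\prod_{i=1}^r\Big(\ii\,e^{z/24}\,q_i^{-x_i/z}\,\Phi(x_i)\Big)\,dx .$$
For small nonzero $q_i$, the integrand $\I$ has a unique critical point $c$ near $0$, and $c$ is nondegenerate. The function $\Omega_c(\I,H)$ extends holomorphically to $q=0$, with Taylor series
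$$\sum_{\mathbf d}q^{\mathbf d}\int_{\mathcal C^{(\mathbf d)}}\exp\big(\pi_\star G(D,K)\big)\,H(p^\star D,\psi)\,\td .$$
\end{lemma}

\proof The tangent bundle of a symmetric product is $\Rp\mathcal O(D)-\Rp\mathcal O$. Let $\theta=\log\frac{x}{1-e^{-x}}$. Since $\theta-x/2$ is even, the Todd class has symbol $e^{z/24}\exp\T\theta$. We absorb it into $G$. The Todd class is then dropped, and the integrand becomes $\I=e^{-G/z}\prod\gamma_i\,dx$, with
$$\gamma_i=\ii\,q_i^{-x_i/z}\exp\T(-\log x_i).$$
The critical point equations are $x_i=q_i\exp\partial_iG(x,0)$, and the Hessian is $-\operatorname{diag}(1/x_i)+O(1)$. This proves the first assertion.

\vskip.05in\noindent{\it Step 1.} Consider the series
$$Z_H=\sum_{\mathbf d}\frac{q^{\mathbf d}}{\mathbf d!\,(-z)^{|\mathbf d|}}\,e^{-G(-\mathbf dz,z)/z}\,H(-\mathbf dz,z).$$
It is obtained from the classes to be integrated by the substitution $\Delta_{ij}=-z$, $K_i=z$, with a factor $(-z)^{-1}$ for each vertex other than $0$. Indeed, this substitution takes $p^\star D_i$ to $-d_iz$, and it takes $\pi_\star(G(D,K)-G(0,K))$ to $-(G(-\mathbf dz,z)-G(0,z))/z$. The remaining factor $e^{-G(0,z)/z}$ records $\exp\pi_\star G(0,K)$.

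Every monomial of $\pi_\star(G(D,K)-G(0,K))$ is connected on the set of vertices which it involves, and its coefficient does not depend on the other vertices. The same holds for $H(p^\star D,\psi)$, with the vertex $0$ included. By the exponential formula, $\log Z_1$ enumerates the connected components which miss $0$, while $Z_H/Z_1$ enumerates those containing $0$. A component as in \eqref{rule} has weight $(-1)^{\ell-v}z^{\ell+j-v}$. So the series of formal integrals is
$$\exp\Big(-\sum_{a\geq0}\kappa_a\,[z^a]\log Z_1\Big)\cdot\frac{Z_H}{Z_1}\Big|_{z=\psi}.$$
It remains to prove that, for a suitable choice of the square root,
\begin{equation}\label{poisson}
\log Z_1=-W(c)/z+\log\langle\I\rangle_c,\qquad Z_H/Z_1=\langle H\I\rangle_c/\langle\I\rangle_c .
\end{equation}

\vskip.05in\noindent{\it Step 2.} Suppose $G=0$. Everything factors, so we may take $r=1$. Then $c=q$ and $W(c)=q$. Both sides of the second identity in \eqref{poisson} are $\mathbb C[[z]]$-linear functionals $\mathsf E$ of $H$ which satisfy
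$$\mathsf E(1)=1,\qquad \mathsf E\big(xH(x)\big)=q\,\mathsf E\big(H(x-z)\big).$$
On the left this is a shift of the summation index. On the right it follows from $\gamma(x+z)=x\gamma(x)/q$ and translation invariance. Hence the functionals agree on polynomials. To each order in $z$, both are differential operators of finite order evaluated at $x=q$. For the left side this is seen by writing it as $\exp\big(q(1-e^{-z\partial})/z\big)H\,|_{x=0}$. So they agree for all $H$.

By property (iii) and $\mathsf E(x)=q$, the series $\langle\I\rangle_c$ is independent of $q$. It is also a power series in $z/q$, with constant term $\pm1$. Thus it equals $\pm 1$. As $Z_1=e^{-q/z}$, the first identity follows.

\vskip.05in\noindent{\it Step 3.} In general, replace $G$ by $\eta G$ with $|\eta|<2$. By (iii), the derivatives at $\eta=0$ of the two sides of \eqref{poisson} are given by the same universal polynomials in the moments $\mathsf E(G^j)$ and $\mathsf E(HG^j)$. They therefore agree, and are holomorphic at $q=0$.

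Each coefficient in $z$ of the right side is holomorphic in $\eta$, and in $q$ on a small punctured polydisc. Its Laurent coefficients in $q$ are determined by their derivatives at $\eta=0$. Hence it extends to $q=0$, and has the required Taylor series. We now set $\eta=1$. \qed

\section*{Part II: The Verlinde relations}

\section{Stable pairs}

\subsection{The two forms of wall-crossing}

\begin{lemma}\label{twoforms}
We have
$$\mathsf{Th}_{d,k,l}=-\sum_{0\leq j<d/2}\Res_{u=1}I_j(u)\,\frac{du}{u}.$$
\end{lemma}

\proof In each degree, $I_j$ is rational in $u$, with poles only at $0,1,\infty$. The weights of $\mathcal V$ lie within $l/2$ of $k(j-d/2)$. The parts of $N_j$ of weights $1$ and $-1$ have ranks $j$ and $d-2j+g-1$. Thus
$$I_j=O\big(u^{k(j-d/2)-l/2+j}\big)\ \text{ at }0,\qquad I_j=O\big(u^{k(j-d/2)+l/2-(d-2j+g-1)}\big)\ \text{ at }\infty .$$
So $I_j$ vanishes at $0$ if $j\geq d/2$, and at $\infty$ if $j<d/2$. The residue theorem completes the proof. \qed

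\subsection{The integrand}
Write the equivariant Chern roots of $\mathcal O(D)\oplus u\,\mathcal O(-D)$ as
$$x_1=\tau+\xi,\qquad x_2=\tau-\xi,\qquad\text{and set}\qquad u=e^{2\tau},\quad t=e^{-\tau},\quad \zeta=e^\xi .$$
Let $\mathsf s_l=(\zeta^{l+1}-\zeta^{-l-1})/(\zeta-\zeta^{-1})$. This is a polynomial of degree $l$ in $X=\zeta+\zeta^{-1}$.

For fixed $u\neq1$, Lemma \ref{sum} calculates $\sum q^jI_j(u)$ from the integrand $q^{-x_1/z}\,\I$, where
$$\I=\ii\,e^{z/24}\,\frac{\Phi(x_1)\Phi(x_2)\,\LL(x_1)^k\LL(x_2)^k}{\Phi(x_1-x_2)\Phi(x_2-x_1)}\,d\xi .$$
By \eqref{twist}, the twist by $dp$ and the factors of $\mathcal V$ at $p$ contribute
$$H=e^{k\chi(\tau-dz/2)}\ \mathsf s_l(\zeta e^{dz/2})\ \frac{\I(x_1,x_2-dz)}{\I(x_1,x_2)} .$$
Here $\mathsf s_l$ is viewed as a function of $\zeta$, and $dz$ is the product of $d$ and $z$. Using \eqref{inversion}, the integrands equivalent to $\I$ are, up to sign and a factor $e^{\mathrm{const}/z}$,
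\begin{equation}\label{pairint}
e^{(k/6+1/8)z}\cdot e^{k\tau^2/z-k\tau}\cdot e^{((k+2)\xi^2+2\pi\ii(n\xi+n'\tau))/z}\,\Phi(\tau+\xi)\,\Phi(\tau-\xi)\,dX,
\end{equation}
where $n,n'$ are integers with $n+n'$ odd. At a critical point we may translate $\xi$ by $-dz/2$. This replaces $H$ by
$$H'=e^{k\chi(\tau-dz/2)}\ \mathsf s_l(\zeta)\ \frac{\I(\tau-dz/2,\xi)}{\I(\tau,\xi)} .$$
Since $\chi=d+2-2g$, the factor $e^{k\tau^2/z-k\tau}$ in $\I$ and the factor $e^{k\chi(\tau-dz/2)}$ in $H'$ together contribute to $\Omega_c$ the constant
\begin{equation}\label{const}
\exp\Big(\frac{kd(4g-2-d)}{4}\,\psi\Big).
\end{equation}

\subsection{The critical curve}
For $\zeta\neq\pm1$, the critical point equation is
$$\zeta^{2k+4}\,(1-t/\zeta)=1-t\zeta,\qquad\text{that is,}\qquad t=\frac{\mathsf s_{k+1}}{\mathsf s_k}.$$
We regard it as an equation for $X$. It has $k+1$ solutions, counted with multiplicity, for each $t\in\mathbb C$. At a solution, $t\zeta^{\pm1}\neq1$. Indeed, equality would force $t=\zeta=\pm1$, whereas $|t|=(k+2)/(k+1)$ at $X=\pm2$.

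The family \eqref{pairint} and the function $H'$ are symmetric under $\xi\mapsto-\xi$. So we may define
$$\mathsf R(t)=\sum_{X:\ \mathsf s_{k+1}=t\,\mathsf s_k}\Omega_X(\I,H').$$
In each degree, $\mathsf R$ is algebraic and single valued, hence rational.

We claim that $\mathsf R$ has no poles on $\mathbb C^\star$ modulo $\FZ$. Near a solution with $X\neq\pm2$, this is Proposition \ref{regular}. Near $X=\pm2$, write $\xi_0\in\{0,\pi\ii\}$ for the corresponding value of $\xi$. Use the same branch for the two factors $\Phi$, and take $n=-(k+2)\xi_0/(\pi\ii)$. Then $\I/dX$ and $H'$ are even in $\xi-\xi_0$. They are therefore holomorphic in the coordinate $X$, and Proposition \ref{regular} applies in that coordinate.

Thus $\mathsf R$ is a Laurent polynomial modulo $\FZ$, and
\begin{equation}\label{ct}
\CT_{t=\infty}\mathsf R\equiv\CT_{t=0}\mathsf R\mod\FZ .
\end{equation}

\subsection{Proof of Theorem \ref{pairs}}
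We evaluate the two sides of \eqref{ct}.

As $t\to0$, the critical points tend to $\xi=\ii\theta_j$, for $1\leq j\leq k+1$. The principal branches of the factors $\Phi$ tend to $1$, and the potential becomes quadratic with Hessian $-2(k+2)$. The representative \eqref{pairint} has $n=-j$. Hence the term $2\pi\ii n'\tau$ contributes the sign $(-1)^{d(j+1)}$ to $H'$. For this potential, the Gaussian integral of $\mathsf s_l\,dX=(\zeta^{l+1}-\zeta^{-l-1})\,d\xi$ is
$$\sqrt{\frac{2}{k+2}}\ \sin(l+1)\theta_j\ \exp\Big(-\frac{(l+1)^2z}{4(k+2)}\Big).$$
The coefficient of $z$ in $\log\langle\I\rangle$ thus tends to $\frac k6+\frac18-\frac1{4(k+2)}$, and the higher coefficients tend to $0$. Using $\kappa_1=12\lambda$ and including \eqref{const}, we find
$$\mathsf R(0)=v\cdot e^\mu .$$

As $t\to\infty$, exactly $k$ critical points tend to the zeros of $\mathsf s_k$. Along these, the Hessian tends to $-2(k+1)$, and the functions $\Li_a(t\zeta^{\pm1})$ with $a\leq0$ stay bounded. The two factors $\Phi$ contribute the order $t^{-1}$ to $\langle\I\rangle$, and the order $t^{-d}$ to $H'$. Therefore $\Omega_X=O(t^{2g-2-d})$, which tends to $0$.

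Along the remaining critical point, $\zeta\sim t$, so $x=x_1\to0$. Restoring the variable $q$, the critical point equation is
$$\frac{e^{(2k+4)x}\,(1-e^{-x})}{u-e^x}=q\,u^{k+1}=:\tilde q .$$
Thus $(\tilde q,u)$ are coordinates near $(x,u)=(0,0)$. In each degree, $\Omega_c(q^{-x/z}\I,H)$ is a rational function of $e^x$ and $u$. Its denominator is a product of powers of $e^x$, $u$, $e^x-1$, $u-e^x$, $u-e^{2x}$ and $(e^x-1)W''$. Of these, only $u$ and $e^x-1$ vanish at the origin. So the only possible poles near the origin lie on $\tilde q\,u=0$.

By Lemma \ref{sum}, there is no pole along $\tilde q=0$, and the expansion is $\sum q^jI_j(u)$. We may therefore substitute $\tilde q=u^{k+1}$. The Laurent expansion of this last contribution to $\mathsf R$ is $\sum I_j(u)$. We conclude that
$$\CT_{t=\infty}\mathsf R=\mathsf{Th}_{d,k,l},$$
and the Theorem follows from \eqref{ct}. \qed

\section{Quot schemes}\label{quots}

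In this section we prove that $\mathsf V_{r,k}\subset\FZ$.

\subsection{The integrand}
Keep $n=g-1-m$ fixed, and allow the degree of $E$ to vary. The virtual tangent bundle of the Quot scheme is
$$\Rp(E\otimes\mathbb C^N)-\Rp(E\otimes E^\vee).$$
A fixed locus is specified by a subset $\{j_1,\ldots,j_r\}\subset\{1,\ldots,N\}$ and a vector $\mathbf d$. Over it, $E^\vee=\bigoplus b_{j_i}\mathcal O(-D_i)$. Let $x_i$ be the equivariant Chern roots of $E$, and put
$$w_i=e^{-x_i},\qquad |x|=x_1+\cdots+x_r .$$
We weight the fixed locus by $q^{|\mathbf d|}$. For every subset, the integrand of Lemma \ref{sum} is then equivalent to the same expression
$$\I=q^{-|x|/z}\,\prod_{i}\Big(\ii\,e^{z/24}\,\LL(x_i)^k\prod_{j=1}^N\Phi(x_i+\log b_j)\Big)\prod_{i\neq i'}\Phi(x_i-x_{i'})^{-1}\,dx .$$
By \eqref{twist}, the twist by $np$ in $\Theta^k$ gives
$$H=\exp\Big(-kn|x|+\frac{krn(n+1)}{2}\,z\Big).$$
Let $q'=(-1)^{r-1}q$. Applying \eqref{inversion}, we rewrite the integrand as
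\begin{equation}\label{quotint}
\begin{split}
\I={}&\ii^r\,e^{(r^2+2kr)z/24}\,\exp\Big(\frac{(k+r)\sum x_i^2-|x|^2-2|x|\log q'}{2z}\Big)\\
&\cdot e^{-k|x|/2}\ \delta(x)\ \prod_{i,j}\Phi(x_i+\log b_j)\ dx,
\end{split}
\end{equation}
where $\delta=\prod_{i<i'}\ii\,\big(e^{(x_i-x_{i'})/2}-e^{(x_{i'}-x_i)/2}\big)$.

\subsection{The critical curve}
We view $\I$ as an integrand on the space of unordered $r$-tuples $w$. Where some of the $w_i$ coincide, we choose equal logarithms and equal branches for equal coordinates. Then $W$ and $H$ descend to the quotient by the permutations of these coordinates. The form $\delta\,dx$ descends to a nowhere vanishing form, because $\delta$ is a unit times the Jacobian of the quotient map. Define
$$Y(w)=w^{-k-r}\prod_{j=1}^N(1-w/b_j),\qquad y=\frac{q'}{w_1\cdots w_r}.$$
Then $dW=-\sum F(x_i)\,dx_i$, with $F(x)=\log(Y(e^{-x})/y)$. As coordinates on the quotient, take the coefficients of $C(x)=\prod(x-x_i)$. In these coordinates, $dW$ is the sum of the residues of $F\,dC/C$, so it vanishes exactly when $C$ divides $F$.

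The critical points are therefore the divisors $w_1+\cdots+w_r$ contained in the divisor of zeros of $Y-y$. For $y\in\mathbb C^\star$ they form a curve $\Gamma$, which is finite over the $y$-line. At a point with distinct $w_i$,
\begin{equation}\label{hess}
-W''=\operatorname{diag}(h_1,\ldots,h_r)-\mathbf 1\mathbf 1^{\mathsf t},\qquad h_i=-w_i\,Y'(w_i)/Y(w_i).
\end{equation}

As $y\to0$, the $w_i$ tend to distinct $b_j$, and $q\to0$. As $y\to\infty$, some number $r'$ of the $w_i$ tend to $0$ like $y^{-1/(k+r)}$, and the others tend to $\infty$ like $y^{1/(N-k-r)}$. Then $q$ grows like $y^\vartheta$, where
$$\vartheta=1-\frac{r'}{k+r}+\frac{r-r'}{N-k-r}>0 .$$
So $q:\Gamma\to\mathbb C^\star$ is finite. For all but finitely many $y$ the zeros of $Y-y$ are simple, and then
$$d\log q/d\log y=1-\sum 1/h_i=\det(-W'')/\textstyle\prod h_i.$$
It follows that only finitely many points of $\Gamma$ are degenerate critical points.

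Consider the sum
$$\mathsf R(q)=q^{-rm}\sum_{c\in\Gamma,\ q(c)=q}\Omega_c(\I,H).$$
In each degree it is algebraic and single valued, hence rational. For small $q$, there is one critical point for each subset $\{j_1,\ldots,j_r\}$. Lemma \ref{sum} therefore gives
\begin{equation}\label{atzero}
\CT_{q=0}\mathsf R=\mathsf Q_{N,m}(b).
\end{equation}

\subsection{The value at infinity}

\begin{lemma}\label{infty}
The function $\mathsf R$ is regular at $q=\infty$, and $\mathsf R(\infty)$ is the right side of \eqref{flat}.
\end{lemma}

\proof Let $U=q^{-r}e^{k|x|}$. Multiplying the equations $Y(w_i)=y$, we find that on $\Gamma$
$$U=\prod_{i,j}(1-w_i/b_j)^{-1}.$$
Along an end with $y\to\infty$, each $h_i$ tends to $k+r$ or to $k+r-N$. The limit of \eqref{hess} is nondegenerate because $\vartheta\neq0$. The ratios $w_i/w_{i'}$ tend to $0$, to $\infty$, or to roots of unity different from $1$. So $\delta^{-1}$ is bounded, as are the derivatives of $\log\delta$ and the functions $\Li_a(w_i/b_j)$ with $a\leq0$. By \eqref{quotint}, in each degree,
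$$q^{-rm}\,\Omega_c(\I,H)=O\big(U^{m-g+1}\big).$$
If $r'<r$, then $U\to0$. Since $m\geq g$, these ends contribute nothing.

If $r'=r$, then $U\to1$, and the factors $\Phi$ tend to $1$. The limit is a pure Gaussian integral. The matrix $-W''$ has eigenvalue $k$ on $\mathbf 1$, and eigenvalue $k+r$ on $\mathbf 1^\perp$. The Weyl denominator $\delta$ is a combination of exponentials of linear forms in $\mathbf 1^\perp$, all of squared length $r(r^2-1)/12$. So the integral of $\ii^r\,\delta\,e^{\beta|x|}$ is
$$\pm\,\frac{\delta(c)\,e^{\beta|c|}}{\sqrt{k(k+r)^{r-1}}}\ \exp\Big(-\frac{r(r^2-1)}{24(k+r)}\,z-\frac{r\beta^2}{2k}\,z\Big).$$
We use this with $\beta=-k/2$ for $\langle\I\rangle$, and with $\beta=-k(n+\frac12)$ for $\langle H\I\rangle$. The dependence on $z$ cancels in their ratio, so $\psi$ does not appear. The coefficient of $\lambda$ in the exponent is
$$-12\left(\frac{r^2+2kr}{24}-\frac{r(r^2-1)}{24(k+r)}-\frac{kr}{8}\right)=\frac{r(k^2-1)}{2(k+r)} .$$

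It remains to count these critical points. Asymptotically they are the sets $\varepsilon\cdot I$, where $I$ consists of $r$ distinct $(k+r)$-th roots of unity and $\varepsilon^{-k}\prod_{\zeta\in I}\zeta=q'$. There are $k$ values of $\varepsilon$ for each $I$, and each critical point arises from $k+r$ pairs $(\varepsilon,I)$. The degree $0$ term of $\mathsf R(\infty)$ is thus
$$k^g\,(k+r)^{r(g-1)-g}\sum_I\ \prod_{\{\zeta,\zeta'\}\subset I}|\zeta-\zeta'|^{2-2g}.$$
This is $v_{r,k}$, by the Verlinde formula \cite{B}. \qed

\vskip.1in
Combining \eqref{atzero} and Lemma \ref{infty} with the residue theorem, we obtain
\begin{equation}\label{residues}
\mathsf Q_{N,m}(b)-v_{r,k}\exp\left(\frac{r(k^2-1)}{2(k+r)}\,\lambda\right)=-\sum_{q_0\in\mathbb C^\star}\Res_{q=q_0}\mathsf R(q)\,\frac{dq}q .
\end{equation}
By Proposition \ref{regular}, every residue on the right lies in $\FZ$. Hence $\mathsf V_{r,k}\subset\FZ$.

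\section{Recovering the Faber--Zagier relations}

We now show that $\FZ\subset\mathsf V_{r,k}$. Fix a degree $e\geq1$, and take $N>k+r(3e+3)$.

\subsection{Varying the weights}
The integrand \eqref{quotint} depends on $b$ only through the factor
$$\prod_i\exp(\T\varphi_b)(x_i),\qquad \varphi_b(x)=-\sum_j\log(1-e^{-x}/b_j).$$
In the variable $w=e^{-x}$, the first order variations $\dot\varphi$ of $\varphi_b$ are exactly the functions
$$w\,f(w)\Big/\prod_j(w-b_j),\qquad \deg f<N .$$
Consequently:
\begin{itemize}
\item[$(\ast)$] jets of $\dot\varphi$ of total length at most $N$ can be prescribed arbitrarily at points $w\neq0,b_j$.
\end{itemize}

We next construct a fold. Choose distinct $w_1,\ldots,w_r\in\mathbb C^\star$. At each of them, impose
$$Y=1,\qquad\partial_x\log Y=r,\qquad\partial_x^2\log Y=1 .$$
These are affine conditions on the polynomial $w^{k+r}Y$, which has degree at most $N$ and constant term $1$. The solutions have no common zero. By Bertini's theorem, a general solution has $N$ simple roots, and we take them as the weights $b$.

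By \eqref{hess}, the Hessian at the point $\gamma=w_1+\cdots+w_r$ of $\Gamma$ has kernel spanned by $\mathbf 1$. The cubic term of $W$ is nonzero on $\mathbf 1$. So $\gamma$ is a fold.

At any fold with distinct $w_i$ and nonzero $h_i$, the kernel of the Hessian is spanned by
$$\mathbf v=(1/h_1,\ldots,1/h_r),\qquad\text{and}\qquad\sum1/h_i=1 .$$
The derivative of $dW$ with respect to $\log q$ is $\mathbf 1$, which pairs nontrivially with $\mathbf v$. Hence the critical scheme $\Gamma$ is smooth at the fold, with tangent vector $(\dot x,\dot q)=(\mathbf v,0)$. This has two consequences. First, $U=q^{-r}e^{k|x|}$ is a local coordinate on $\Gamma$. Second, the function $s$ of Section \ref{folds} satisfies $\partial s/\partial q\neq0$. In particular, $\gamma$ extends to a holomorphic family of folds $\gamma(b)$ over a small ball $\mathcal B$ of weights.

\begin{lemma}\label{separate}
For a dense set of $b\in\mathcal B$, we have $U(\gamma')\neq U(\gamma)$ for every degenerate critical point $\gamma'\neq\gamma(b)$.
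\end{lemma}

\proof Over a dense open set of weights, the degenerate critical points form a finite unramified cover. It suffices to show that $U(\gamma)-U(\gamma')$ is not identically zero along any local branch $\gamma'\neq\gamma$.

Fix $b$. One of the points of $\gamma$, say $w_1$, does not occur in $\gamma'$. Consider the weights for which $Y$ has a fixed restriction to the divisor $2\gamma'$. By $(\ast)$ they form a submanifold. Along it, the first two derivatives of $W$ at $\gamma'$ do not change. Hence $\gamma'$ remains a degenerate critical point, and $U(\gamma')$ is constant.

By $(\ast)$, this submanifold has a tangent vector for which $\dot\varphi$ has a simple zero at $w_1$ and vanishes doubly at $w_2,\ldots,w_r$. The critical point equations are unperturbed at $\gamma$, so $\dot\gamma$ is tangent to $\Gamma$. On the other hand $h_1$ is perturbed, while the other $h_i$ are not. The equation $\sum1/h_i=1$ then forces $\dot\gamma\neq0$. Since $U$ is a coordinate on $\Gamma$, the value $U(\gamma)$ varies. \qed

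\begin{lemma}\label{independent}
The coefficients $c_j$ of Section \ref{folds}, for $1\leq j\leq3e$ and $j\not\equiv2\bmod 3$, evaluated at the fold $\gamma(b)$, have linearly independent differentials on $\mathcal B$.
\end{lemma}

\proof Fix such a $j$. By $(\ast)$, choose a tangent vector such that, modulo terms of order $3e+3$, the function $\dot\varphi$ equals $(x-x_1(\gamma))^{j+2}$ near $w_1$, and vanishes near $w_2,\ldots,w_r$. Up to an irrelevant constant, $\dot W$ vanishes to order at least $4$ at $\gamma$. So the functions $s$ and $w$ of the normal form are stationary at the fold, and hence so is $q(\gamma)$.

The Gaussian integrals at the two nearby critical points determine $P$ and $Q$. We differentiate them under the integral sign, and then set $s=0$. This gives
$$(\dot P+\dot Q\,\sx)\,d\sx\,d\sy\ \sim\ \sum_i(\T\dot\varphi)(x_i)\cdot\omega .$$

Give $\sx,\sy_i,z$ the weights $1,\frac32,3$. At $s=0$ the relations \eqref{reduce} are homogeneous. Since the first entry of $\mathbf v$ is nonzero, $x_1-x_1(\gamma)$ is a nonzero multiple of $\sx$ plus terms of higher weight. The term of lowest weight on the right is therefore a nonzero multiple of $\sx^{j+3}/z$.

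We have $\sx^{i}\sim(i-2)\,z\,\sx^{i-3}$. As $j\not\equiv2\bmod3$, the term $\sx^{j+3}/z$ reduces to a nonzero multiple of $z^{\lfloor j/3\rfloor}\sx^{\,j\bmod 3}$. It follows that $\dot c_j\neq0$, while $\dot c_{j'}=0$ for $j'<j$. The matrix of derivatives is triangular with nonzero diagonal. \qed

\subsection{Proof of Theorem \ref{main}}
Take $b$ as in Lemma \ref{separate}. For a degenerate critical point $\gamma'$, and a germ $f\in\mathcal O[[z]]$ in the variables $(w,q)$ at $\gamma'$, set
$$\rho_{\gamma'}(f)=\Res_{q=q(\gamma')}\ \sum_{c\ \mathrm{near}\ \gamma'}\Omega_c(\I,f)\ \frac{dq}{q}.$$
In each degree, $\rho_{\gamma'}(f)$ is linear in $f$ and depends only on a finite jet of $f$.

Let $H_0=e^{-k(g-1)|x|}$. Up to an invertible series in $z$, we have $q^{-rm}H=U^mH_0$. Equation \eqref{residues} thus says that
$$\sum_{\gamma'}\rho_{\gamma'}(U^mH_0)\equiv0\mod\mathsf V_{r,k}\qquad\text{for all }m\geq g .$$
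Polynomials in $U^g\,\mathbb C[U]$ realize arbitrary jets at finitely many nonzero values of $U$. By Lemma \ref{separate}, we conclude that
$$\rho_\gamma\big(h(U)H_0\big)\equiv0\mod\mathsf V_{r,k}\qquad\text{for every germ }h .$$

Since $U$ is a coordinate on $\Gamma$, any holomorphic germ $f$ at $\gamma$ has the form
$$f=h(U)H_0+\sum f_i\,\partial_iW .$$
Integration by parts replaces the last sum by a multiple of $z$, and $\rho_\gamma(zf')=\psi\,\rho_\gamma(f')$. By induction on the degree, $\rho_\gamma(f)\equiv0$ for all $f\in\mathcal O[[z]]$.

We may multiply $f$ by any power of $q-q(\gamma)$. So the sum of $\Omega_c(\I,f)$ over the two critical points near $\gamma$ has no pole modulo $\mathsf V_{r,k}$. By Lemma \ref{airy}, for $a=0,1$, the series
$$\sum_{\sigma:\ \nu\ \mathrm{even}}s^{\nu/2}\,c^\sigma\,R(e,\sigma,a)$$
has no pole at $s=0$ modulo $\mathsf V_{r,k}$.

Let $\nu_0$ be negative and even. Assume inductively that the relations $R(e,\sigma,a)$ with even $\nu<\nu_0$ lie in $\mathsf V_{r,k}$. The leading polar coefficient then gives
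$$\sum_{\sigma:\ \nu=\nu_0}c^\sigma(\gamma(b))\,R(e,\sigma,a)\in\mathsf V_{r,k}.$$
This holds for a dense set of $b\in\mathcal B$, and so for all $b\in\mathcal B$ by continuity. All parts of the partitions in the sum are less than $3e$. By Lemma \ref{independent}, the monomials $c^\sigma(\gamma(b))$ are linearly independent functions on $\mathcal B$. Hence each $R(e,\sigma,a)$ with $\nu=\nu_0$ lies in $\mathsf V_{r,k}$.

This completes the induction and proves $\FZ\subset\mathsf V_{r,k}$. The opposite inclusion was proved in Section \ref{quots}. \qed

\begin{thebibliography}{MOPPZ}

\bibitem[AGV]{AGV} V. Arnold, S. Gusein-Zade, A. Varchenko, {\it Singularities of differentiable maps, Volume I}, Birkh\"auser, 1985.

\bibitem[B]{B} A. Beauville, {\it Vector bundles on curves and generalized theta functions: recent results and open problems}, in Current topics in complex algebraic geometry, MSRI Publ. 28 (1995).

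\bibitem[BJP]{BJP} A. Buryak, F. Janda, R. Pandharipande, {\it The hypergeometric functions of the Faber--Zagier and Pixton relations}, arXiv:1502.05150.

\bibitem[CKP+]{CKP} S. Canning, B. Kong, R. Pandharipande, D. Petersen, A. Pixton, J. Schmitt, {\it A new tautological relation on $\overline\m_{2,14}$ in cohomology}, arXiv:2611.17536.

\bibitem[CJ]{CJ} E. Clader, F. Janda, {\it Pixton's double ramification cycle relations}, Geom. Topol. 22 (2018).

\bibitem[Hi]{Hi} N. Hitchin, {\it Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990).

\bibitem[J1]{J1} F. Janda, {\it Relations on $\overline M_{g,n}$ via equivariant Gromov--Witten theory of $\mathbb P^1$}, arXiv:1509.08421.

\bibitem[J2]{J2} F. Janda, {\it Frobenius manifolds near the discriminant and relations in the tautological ring}, Lett. Math. Phys. 108 (2018).

\bibitem[MO]{MO} A. Marian, D. Oprea, {\it Counts of maps to Grassmannians and intersections on the moduli space of bundles}, J. Differential Geom. 76 (2007).

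\bibitem[MOP]{MOP} A. Marian, D. Oprea, R. Pandharipande, {\it The first Chern class of the Verlinde bundles}, arXiv:1308.4425.

\bibitem[MOPPZ]{MOPPZ} A. Marian, D. Oprea, R. Pandharipande, A. Pixton, D. Zvonkine, {\it The Chern character of the Verlinde bundle over $\overline\m_{g,n}$}, J. Reine Angew. Math. 732 (2017).

\bibitem[NS]{NS} N. Nekrasov, S. Shatashvili, {\it Bethe/gauge correspondence on curved spaces}, J. High Energy Phys. (2015).

\bibitem[O]{O} OpenAI, {\it A high-arity counterexample to Pixton completeness in Chow}, preprint, September 2026.

\bibitem[PP]{PP} R. Pandharipande, A. Pixton, {\it Relations in the tautological ring of the moduli space of curves}, arXiv:1301.4561.

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton, D. Zvonkine, {\it Relations on $\overline\m_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem[P1]{P1} A. Pixton, {\it Conjectural relations in the tautological ring of $\overline\m_{g,n}$}, arXiv:1207.1918.

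\bibitem[P2]{P2} A. Pixton, {\it The tautological ring of $\m_{25}$ is not Gorenstein}, arXiv:2609.15949.

\bibitem[RZ]{RZ} Y. Ruan, M. Zhang, {\it Verlinde/Grassmannian correspondence and rank $2$ $\delta$-wall-crossing}, preprint, 2018.

\bibitem[Th]{Th} M. Thaddeus, {\it Stable pairs, linear systems and the Verlinde formula}, Invent. Math. 117 (1994).

\bibitem[W]{W} E. Witten, {\it The Verlinde algebra and the cohomology of the Grassmannian}, in Geometry, topology, and physics, International Press, 1995.

\bibitem[X]{X} {\it A candidate for a new tautological relation on $\overline\m_{4,27}$ in Chow}, arXiv:2612.25496.

\end{thebibliography}

\end{document}
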